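\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\td}{{\rm td}}

\begin{document}
\title[Chern classes and extremal rays]
{Holomorphic symplectic manifolds whose Chern classes
are generated by the second cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J42; Secondary 14C17, 53C26}

\begin{abstract}
Let $X$ be an irreducible holomorphic symplectic manifold of dimension
$2n\geq 8$ and of arbitrary deformation type. Assume that the Chern classes
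of $X$ are polynomials in classes of degree two. We prove that $X$ has
dimension $10$, second Betti number $24$, and the Chern numbers of
O'Grady's tenfold (Theorem \ref{thm-main}). No lower bound on the second
Betti number is assumed.

We then turn to extremal rays. We show that the class of a Lagrangian
$\PP^n$ is never a polynomial in classes of degree two when $n\geq 6$
(Theorem \ref{thm-lagrangian}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout the paper $X$ is an {\em irreducible holomorphic symplectic
manifold} of dimension $2n$. Thus $X$ is compact, K\"ahler and simply
connected, and its holomorphic two-forms are the multiples of a single
symplectic form. We write $(\bullet,\bullet)$ for the Beauville-Bogomolov
pairing on $H^2(X,\QQ)$ \cite{Bea}, and also for the dual pairing on
$H_2(X,\QQ)$. Let $SH(X)\subset H^*(X,\QQ)$ be the subalgebra generated by
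$H^2(X,\QQ)$. Set
\[
b:=b_2(X), \qquad M:=b+2n-2 .
\]
The Beauville-Bogomolov pairing has signature $(3,b-3)$, so $M\geq 2n+1$.

\subsection{A numerical characterization of O'Grady's tenfold}
Markman determined the classes of prime exceptional divisors on
deformations of Hilbert schemes of $K3$ surfaces \cite{Ma}. His answer
involves a monodromy invariant which the lattice $H^2(X,\ZZ)$ does not
determine in general. One may ask, for a manifold of unknown deformation
type, how much of its topology is governed by the second cohomology.
The first monodromy invariants to consider are the Chern classes.

\begin{defi}
$X$ is {\em tight}, if all its Chern classes belong to $SH(X)$.
\end{defi}

Five tight deformation types of dimension at least $4$ are known. They are
$K3^{[2]}$, $K3^{[3]}$, the generalized Kummer fourfold $Kum_2$, and
O'Grady's types $OG6$ and $OG10$ (see \cite{BS,GKLR}). Our main result shows
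that the list stops there, at least numerically, once the dimension exceeds
six.

\begin{thm}\label{thm-main}
Let $X$ be tight, of dimension $2n\geq 8$. Then $2n=10$ and $b_2(X)=24$.
Moreover, every Chern number of $X$ is equal to the corresponding Chern
number of $OG10$.
\end{thm}

The theorem is proven in section \ref{sec-integrality}. It produces
monodromy invariants on all the remaining manifolds.

\begin{cor}\label{cor-invariant}
Assume that $n\geq 4$ and $(n,b)\neq(5,24)$. Then, for some $k$, there is a
non-zero class in $H^{4k}(X,\QQ)$, which is monodromy-invariant, is of Hodge
type $(2k,2k)$ on every deformation of $X$, and is orthogonal to $SH(X)$.
\end{cor}

\subsection{Extremal rays}
Let $h$ be the hyperplane class of $\PP^k$, $k\geq 2$.

\begin{defi}
An embedding $j:\PP^k\hookrightarrow X$ is of {\em Mukai type}, if
\[
j^*c(T_X)=(1-h^2)^{k+1}.
\]
\end{defi}

The fibers of the center of a Mukai flop are of this type. Indeed, suppose
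that a submanifold of codimension $k$ is a $\PP^k$-bundle. The restriction
of $T_X$ to a fiber is then filtered with graded summands $T_{\PP^k}$,
${\mathcal O}^{\oplus 2n-2k}$, and $\Omega^1_{\PP^k}$ \cite{Mu}.
In particular, every embedding of $\PP^n$ is of Mukai type.

Hassett and Tschinkel proposed to describe extremal rays by their
Beauville-Bogomolov degrees \cite{HT}. On the tight types $K3^{[2]}$ and
$K3^{[3]}$ the class of a Lagrangian $\PP^n$ is a polynomial in $c_2(X)$ and
in the class dual to a line (see \cite{HHT}). We show that no formula of that
kind exists in dimension $12$ or higher, whatever the deformation type.

\begin{thm}\label{thm-lagrangian}
Let $P\subset X$ be a submanifold isomorphic to $\PP^n$, $n\geq 4$, whose
class belongs to $SH(X)$. Then $(n,b)$ is either $(4,21)$ or $(5,24)$.
\end{thm}

Tightness is not assumed in Theorem \ref{thm-lagrangian}. The same
calculation applies to flops of any codimension. The positive rational
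number $r$ below is the deformation invariant defined by equation
(\ref{eq-NW}).

\begin{prop}\label{prop-flops}
Let $j:\PP^k\hookrightarrow X$ be of Mukai type, and let
$\ell\in H_2(X,\ZZ)$ be the class of a line in $\PP^k$.
\begin{enumerate}
\item\label{item-degree}
If $c_2(X)\in SH(X)$, then $(\ell,\ell)=-(k+1)M/24r$.
\item
If $c_2(X)$ and $c_4(X)$ belong to $SH(X)$, then $k\leq 3$ or $M=5k+7$.
\item
If $c_2(X)$, $c_4(X)$, and $c_6(X)$ belong to $SH(X)$, then $k\leq 5$.
\end{enumerate}
\end{prop}

For example, a tight tenfold has $M=32$, by Theorem \ref{thm-main}. It
therefore admits no Mukai flop along a $\PP^4$-bundle.

\subsection{Earlier work and the scope of the results}
The closest earlier work is that of Beckmann and Song \cite{BS}. They showed
that the condition $c_2(X)\in SH(X)$ is the case of equality in an inequality
between Fujiki constants, and they studied the Chern classes of the known
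tight manifolds. The projection of $\sqrt{\td_X}$ to $SH(X)$, on which our
argument rests, was calculated by Beckmann \cite{Bec} from the formula of
Hitchin-Sawon and Nieper-Wi{\ss}kirchen \cite{HS,NW}. We include a short
proof. For fourfolds see Guan \cite{Gu}. Sixfolds with $c_2(X)\in SH(X)$ are
studied in \cite[Theorem 1.3]{FWWZ}.

Our contribution is to treat all higher dimensions at once. We obtain a closed
formula for $\int_Xc_2(X)^n$ in terms of $n$ and $b$, and we solve the
resulting integrality problem. The strategy resembles that of Bannai and
Damerell for tight spherical designs \cite{BD}. To bound $b$ we use two recent
preprints of Fu, Wang, and Zheng, quoted as Theorem \ref{thm-FWZ}. They are
needed only for the case $n\geq 6$ of Theorem \ref{thm-main} and
Corollary \ref{cor-invariant}.

The results are numerical, and they fall short of extending Markman's
description of the movable cone to arbitrary deformation types. We do not
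prove that a tight tenfold is deformation equivalent to $OG10$. Nor do we
decide whether the pair $(4,21)$ occurs in Theorem \ref{thm-lagrangian}.

\subsection{The structure of the paper}
Section \ref{sec-examples} lists the invariants of the known tight manifolds.
In section \ref{sec-formula} we calculate the Riemann-Roch polynomial and
the Chern numbers of a tight manifold. Theorem \ref{thm-main} and
Corollary \ref{cor-invariant} are proven in section \ref{sec-integrality}.
Theorem \ref{thm-lagrangian} and Proposition \ref{prop-flops} are proven in
section \ref{sec-rays}.

\section{Examples of tight manifolds}\label{sec-examples}
The values of $r$ in the following table are taken from \cite{Bec}. The
Chern numbers are those given by formula (\ref{eq-c2n}) below. They agree
with the known values (see \cite{RO} for $OG10$).

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
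Type & $n$ & $b$ & $M$ & $r$ & $M/24r$ & $\int_X c_2^n$ &
$2\binom{b+n-1}{n}$\\ \hline
$Kum_2$ & $2$ & $7$ & $9$ & $3/4$ & $1/2$ & $756$ & $56$\\ \hline
$K3^{[2]}$ & $2$ & $23$ & $25$ & $5/4$ & $5/6$ & $828$ & $552$\\ \hline
$OG6$ & $3$ & $8$ & $12$ & $1$ & $1/2$ & $30720$ & $240$\\ \hline
$K3^{[3]}$ & $3$ & $23$ & $27$ & $3/2$ & $3/4$ & $36800$ & $4600$\\ \hline
$OG10$ & $5$ & $24$ & $32$ & $2$ & $2/3$ & $127370880$ & $196560$\\ \hline
\end{tabular}
\end{center}
\medskip

Take $k=n$ in part \ref{item-degree} of Proposition \ref{prop-flops}. We
recover the familiar degrees $-5/2$ and $-3$ of a line in a Lagrangian
projective space, for the types $K3^{[2]}$ and $K3^{[3]}$.

The last column explains our terminology. A spherical design of strength
$2n+1$ in ${\mathbb R}^b$ has at least $2\binom{b+n-1}{n}$ points, and it is
called tight if equality holds \cite{DGS}. A tight design exists for each of
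the five pairs $(n,b)$ in the table. The roots of $E_8$ provide the one in the
row of $OG6$, and the minimal vectors of the Leech lattice provide the one in
the row of $OG10$. We have no geometric explanation for this coincidence,
and it is not used in the proofs.

\section{The Chern numbers of a tight manifold}\label{sec-formula}

\subsection{The square root of the Todd class}
In this subsection $X$ need not be tight. Given $x\in H^2(X,\QQ)$, set
$t:=(x,x)/2$. We use the following three known facts.

First, the Poincar\'e pairing restricts to a non-degenerate pairing on
$SH(X)$ \cite{Ve}. We denote the orthogonal projection onto $SH(X)$ by
$\gamma\mapsto\overline{\gamma}$. Second, there is a positive rational
constant $c$, such that
\begin{equation}\label{eq-Fujiki}
\int_X e^x \ = \ c\,\frac{t^n}{n!},
\end{equation}
for all $x$ \cite{Fu}. Third, there is a positive rational constant $r$, such
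that
\begin{equation}\label{eq-NW}
\int_X \sqrt{\td_X}\, e^x \ = \ c\,\frac{(t+r)^n}{n!},
\end{equation}
for all $x$ \cite{HS,NW}.

The odd rational Chern classes of $X$ vanish. Write
$\sqrt{\td_X}=\sum_{k=0}^n w_k$, with $w_k\in H^{4k}(X,\QQ)$, and
abbreviate $c_i(X)$ by $c_i$. The first terms are $w_0=1$ and
\begin{equation}\label{eq-w}
\begin{gathered}
w_1=\frac{c_2}{24},\qquad
w_2=\frac{7c_2^2-4c_4}{5760},\qquad
w_3=\frac{31c_2^3-44c_2c_4+16c_6}{967680},\\
w_4=\frac{381c_2^4-904c_2^2c_4+208c_4^2+512c_2c_6-192c_8}{464486400}.
\end{gathered}
\end{equation}

Choose a basis $e_1,\dots,e_b$ of $H^2(X,\QQ)$, and let $(q^{ij})$ be the
inverse of its Gram matrix. Set
\[
u:=\sum_{i,j}q^{ij}e_ie_j\in H^4(X,\QQ),\qquad
M_k:=\prod_{j=0}^{k-1}(M-2j).
\]
The integers $M_k$, $0\leq k\leq n$, are positive, since $M-2(n-1)=b$.

\begin{lem}[{\cite{Bec}}]\label{lem-projection}
For $0\leq k\leq n$ we have
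\begin{equation}\label{eq-u}
\int_X u^ke^x=c\,M_k\,\frac{t^{n-k}}{(n-k)!}
\qquad\mbox{and}\qquad
\overline{w}_k=\frac{r^ku^k}{k!\,M_k}.
\end{equation}
\end{lem}

\begin{proof}
Write $x=\sum x_ie_i$ and set
$\nabla:=\sum q^{ij}\partial_{x_i}\partial_{x_j}$. Then $\nabla e^x=ue^x$,
while
\[
\nabla t^m=m(b+2m-2)t^{m-1}.
\]
The first equality follows by applying $\nabla^k$ to (\ref{eq-Fujiki}).

The terms of degree $2n-2k$ in $x$ in equation (\ref{eq-NW}) yield
\[
\int_Xw_ke^x=c\,\frac{r^k}{k!}\,\frac{t^{n-k}}{(n-k)!}.
\]
Hence $w_k-r^ku^k/(k!M_k)$ is orthogonal to all the powers $x^{2n-2k}$.
These powers span the summand of $SH(X)$ of degree $4n-4k$, and the second
equality follows.
\end{proof}

Set $y:=ru/M=\overline{w}_1$. The lemma states that
\begin{equation}\label{eq-a}
\overline{w}_k=a_ky^k,\qquad\mbox{where}\qquad a_k:=\frac{M^k}{k!\,M_k}.
\end{equation}

\subsection{A closed formula}
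Let $(s)_k:=s(s+1)\cdots(s+k-1)$ be the rising factorial.

\begin{prop}\label{prop-formula}
Assume that $X$ is tight and $n\geq 2$.
\begin{enumerate}
\item\label{item-RR}
The Riemann-Roch polynomial of $X$ is
\[
\int_X\td_X\,e^x=(n+1)\sum_{j=0}^n\binom{n}{j}
\frac{(n+b)_j}{\left(\frac{b+1}{2}\right)_j}\left(\frac{t}{4r}\right)^j.
\]
\item\label{item-c2n}
The following equalities hold.
\begin{eqnarray}
\label{eq-c2n}
\int_Xc_2^n&=&\frac{12^n\,(n+1)\,M_n^2}{M^n\binom{b+n-1}{n}},\\
\label{eq-c4}
c_4&=&\frac{M-7}{2(M-2)}\,c_2^2.
\end{eqnarray}
\item\label{item-determined}
All the Chern numbers of $X$ are determined by $n$ and $b$.
\end{enumerate}
\end{prop}

The polynomial in part \ref{item-RR} is a multiple of the Gegenbauer
polynomial $C_n^{(b/2)}$, evaluated at $1+t/2r$.

\begin{proof}
Tightness implies that $w_k=\overline{w}_k$, for all $k$.

\ref{item-RR}) Fix $k\leq n$ and set $s:=M/2-k+1$. For $0\leq i\leq k$ we have
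$M_k/M_i=2^{k-i}(s)_{k-i}$. Vandermonde's identity
$\sum_i\binom{k}{i}(s)_i(s)_{k-i}=(2s)_k$ shows that the component of $\td_X$
of degree $4k$ is
\[
\sum_{i=0}^kw_iw_{k-i}
=r^ku^k\sum_{i=0}^k\frac{1}{i!\,(k-i)!\,M_iM_{k-i}}
=\frac{(2r)^k\,(M-2k+2)_k}{k!\,M_k^2}\,u^k.
\]
Set $j:=n-k$. Then $M-2k+2=b+2j$ and $M_k=2^k(b/2)_n/(b/2)_j$. Furthermore,
\[
(b+2j)_{n-j}=\frac{(b)_{n+j}}{(b)_{2j}}
=\frac{(b)_n\,(n+b)_j}{4^j\left(\frac b2\right)_j\left(\frac{b+1}{2}\right)_j}.
\]
Combining these equalities with (\ref{eq-u}), we get
\[
\int_X\td_X\,e^x=
\frac{c\,r^n\,(b)_n}{n!\,(b/2)_n}\sum_{j=0}^n\binom{n}{j}
\frac{(n+b)_j}{\left(\frac{b+1}{2}\right)_j}\left(\frac{t}{4r}\right)^j.
\]
The value at $x=0$ is $\chi({\mathcal O}_X)=n+1$. This proves part
\ref{item-RR}, as well as the equality
\begin{equation}\label{eq-crn}
c\,r^n=\frac{(n+1)\,n!\,(b/2)_n}{(b)_n}
=\frac{(n+1)\,M_n}{2^n\binom{b+n-1}{n}}.
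\end{equation}

\ref{item-c2n}) We have $c_2=24ru/M$ and $\int_Xu^n=cM_n$. Thus
$\int_Xc_2^n=24^n\,c\,r^nM_n/M^n$, and (\ref{eq-c2n}) follows from
(\ref{eq-crn}). The equality $w_2=a_2y^2$ reads
\[
\frac{7c_2^2-4c_4}{5760}=\frac{M}{2(M-2)}\cdot\frac{c_2^2}{576},
\]
which is equivalent to (\ref{eq-c4}).

\ref{item-determined}) The component of degree $4k$ of $\log\sqrt{\td_X}$ is a
non-zero universal multiple of ${\rm ch}_{2k}(T_X)$, since the Bernoulli
number $B_{2k}$ does not vanish. Hence $c_{2k}$ is a universal polynomial in
$w_1,\dots,w_k$. By (\ref{eq-a}), it is a multiple of $c_2^k$ by a
coefficient depending only on $M$ and $k$. Now apply (\ref{eq-c2n}).
\end{proof}

\section{Integrality}\label{sec-integrality}
We prove Theorem \ref{thm-main} in this section, using the following two
results.

\begin{thm}[Fu, Wang, and Zheng]\label{thm-FWZ}
Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$.
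\begin{enumerate}
\item {\rm (\cite[Theorem 1.1]{FWZ1})} If $n\geq 5$, then $b_2(X)\leq 8n+13$.
\item {\rm (\cite[Theorem 1.1]{FWZ2})} If $n\geq 10$, then $b_2(X)\leq 23$.
\end{enumerate}
\end{thm}

These bounds depend in turn on the hyperk\"ahler SYZ theorem \cite{EM}.

\begin{thm}[Salamon \cite{Sa}]\label{thm-Salamon}
Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$.
Then $n\int_Xc_{2n}$ is divisible by $24$.
\end{thm}

Assume that $X$ is tight and $n\geq 4$. Set $I:=\int_Xc_2^n$. Then $I$ is a
positive integer. Equation (\ref{eq-c2n}) may be rewritten as
\begin{equation}\label{eq-I}
I=\frac{12^n\,(n+1)!\,\prod_{j=1}^{n-1}(M-2j)^2}
{M^{n-2}\,\prod_{i=n-1}^{2n-2}(M-i)}.
\end{equation}
Denote the $p$-adic valuation by $v_p$.

\begin{lem}\label{lem-M-2}
If a prime $p\geq 7$ divides $M-2$, then $v_p(I)\geq\lfloor n/2\rfloor$.
\end{lem}

\begin{proof}
Set $k:=\lfloor n/2\rfloor$. By (\ref{eq-c4}), the integer
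$\int_Xc_4^kc_2^{n-2k}$ is equal to $I\left(\frac{M-7}{2(M-2)}\right)^k$.
The prime $p$ does not divide $M-7$, since it divides $M-2$ and differs
from $5$.
\end{proof}

\subsection{The case $n\geq 10$}
Theorem \ref{thm-FWZ} yields
\begin{equation}\label{eq-range}
2n+1\leq M\leq 2n+21.
\end{equation}

\begin{lem}\label{lem-576}
$M$ divides $576$.
\end{lem}

\begin{proof}
Given a prime $p$, let $\epsilon_p$ be the largest integer satisfying
$p^{\epsilon_p}\leq M$. Then $v_p(n+1)\leq\epsilon_p$.

Assume that $p$ is odd. At most $\lfloor (n-1)/p^e\rfloor+1$ of the $n$
factors of $M_n$ are divisible by $p^e$, and none is if $e>\epsilon_p$.
Summing over $e\geq 1$, we get
\[
v_p(M_n)\leq\frac{n-1}{p-1}+\epsilon_p .
\]
If $M$ is even, then $M_n/2^n$ is a product of $n$ consecutive positive
integers, and the same count gives $v_2(M_n)\leq 2n-1+\epsilon_2$. Since $I$
is an integer, equation (\ref{eq-c2n}) implies, for every prime $p$, that
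\begin{equation}\label{eq-valuation}
n\,v_p(M)\leq n\,v_p(12)+v_p(n+1)+2v_p(M_n).
\end{equation}

\underline{Case 1:} Suppose that a prime $p\geq 5$ divides $M$. Then
$\epsilon_p\leq\epsilon_5$, and (\ref{eq-valuation}) gives
\[
n+1\leq 4\epsilon_5+2v_p(n+1)\leq 6\epsilon_5 .
\]
Hence $5^{\epsilon_5}\leq 2n+21\leq 12\epsilon_5+19$, and so
$\epsilon_5\leq 2$. It follows that $n+1$ is $11$ or $12$. Then
$v_p(n+1)\leq 1$, and the displayed inequality gives $n+1\leq 10$, a
contradiction.

\underline{Case 2:} Suppose that $27$ divides $M$. Then
$3n\leq n+(n-1)+3\epsilon_3$, so that $n+1\leq 3\epsilon_3$. Hence
$3^{\epsilon_3}\leq 6\epsilon_3+19$, and so $\epsilon_3\leq 3$. We get
$n\leq 8$, a contradiction.

\underline{Case 3:} Suppose that $128$ divides $M$. Then
$7n\leq 2n+(4n-2)+3\epsilon_2$, so that $n+2\leq 3\epsilon_2$. Hence
$2^{\epsilon_2}\leq 6\epsilon_2+17$. This is impossible, since
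$\epsilon_2\geq 7$.
\end{proof}

\begin{prop}\label{prop-large}
There is no tight manifold with $n\geq 10$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-576} and (\ref{eq-range}), either $M=32$, or $M$ appears in
the first row of the following table. The second row specifies a prime
$p\geq 7$, which divides $M-2$ and satisfies $p^2>M/2$. The last row follows
from $n\geq 10$ and (\ref{eq-range}).

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
$M$ & 24 & 36 & 48 & 64 & 72 & 96 & 144 & 192 & 288 & 576\\ \hline
$p$ & 11 & 17 & 23 & 31 & 7 & 47 & 71 & 19 & 13 & 41\\ \hline
$1+2\lfloor M/2p\rfloor$ & 3 & 3 & 3 & 3 & 11 & 3 & 3 & 11 & 23 & 15\\ \hline
$\lfloor n/2\rfloor\geq$ & 5 & 5 & 7 & 11 & 13 & 19 & 31 & 43 & 67 & 139\\
\hline
\end{tabular}
\end{center}
\medskip

In each case $M$ is even. Hence $b\geq 4$ and $n+1\leq M/2<p^2$, so that
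$v_p(n+1)\leq 1$. The integer $M_n/2^n$ divides $(M/2)!$, and so
$v_p(M_n)\leq\lfloor M/2p\rfloor$. Equation (\ref{eq-c2n}) now gives
\[
v_p(I)\leq 1+2\lfloor M/2p\rfloor<\lfloor n/2\rfloor,
\]
contradicting Lemma \ref{lem-M-2}.

It remains to consider $M=32$. Then $b=34-2n$ and $10\leq n\leq 15$. Thus
$b\leq 17\leq b+n-1$, and the prime $17$ divides $\binom{b+n-1}{n}$. It does
not divide $12^n(n+1)M_n^2$, since $M_n$ is a product of positive even
integers not exceeding $32$. This contradicts the integrality of
(\ref{eq-c2n}).
\end{proof}

\subsection{The case $6\leq n\leq 9$}

\begin{prop}\label{prop-middle}
There is no tight manifold with $6\leq n\leq 9$.
\end{prop}

\begin{proof}
Theorem \ref{thm-FWZ} yields $13\leq M\leq 10n+11\leq 101$. We use formula
(\ref{eq-I}). Note that $M-9$ is always one of the factors of its denominator.
Note also that a factor $M-2j$ of the numerator with $j\geq 4$ appears in the
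denominator as well, so that its net exponent is one.

Suppose that a prime $p\geq 5$ divides $M$. It divides $M-2j$, $1\leq j\leq 8$,
only if $j=p$, and in that case $v_p(M-2p)\leq 2$, since $M<125$. Hence
\[
n-2\leq v_p((n+1)!)+2.
\]
The right hand side is at most $3$ if $n\leq 8$, and at most $4$ if $n=9$.
This is a contradiction. The only possible prime divisors of $M$ are thus $2$
and $3$, and
\[
M\in\{16,18,24,27,32,36,48,54,64,72,81,96\}.
\]

\underline{Case $M=24,36,48,54,64,81,96$:} Set $p:=11,17,23,13,31,79,47$,
respectively. Then $v_p(M-2)=1$. The prime $p$ divides no other factor of the
numerator of (\ref{eq-I}), since $p>n+1$. Thus $v_p(I)\leq 2$, contradicting
Lemma \ref{lem-M-2}.

\underline{Case $M=16$:} Here $n\leq 7$. The numerator has $7$-adic valuation
$3$, and the denominator has the factor $M-9=7$. Thus $v_7(I)\leq 2$,
contradicting Lemma \ref{lem-M-2}.

\underline{Case $M=18,32,72$:} If $M=18$ then $n\leq 8$, and if $M=72$ then
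$n\geq 7$. The denominator therefore has the prime factor $M-7=11$, $M-9=23$,
or $M-11=61$, respectively. That prime exceeds both $n+1$ and $M/2$, and so it
does not divide the numerator.

\underline{Case $M=27$:} The only factors $M-2j$ which may be divisible by $3$
are $21$, with net exponent at most $2$, and $15$, with net exponent at most
$1$. We have $v_3((n+1)!)\leq 4$ and $v_3(M-9)=2$. Hence
\[
v_3(I)\leq n+4+3-3(n-2)-2=11-2n<0,
\]
a contradiction.
\end{proof}

\subsection{Dimensions eight and ten}
No upper bound for $b$ is needed in these two dimensions.

\begin{prop}\label{prop-four}
There is no tight manifold with $n=4$.
\end{prop}

\begin{proof}
We have $M\geq 9$ and
\[
I=\frac{12^4\cdot 120\,(M-2)^2(M-4)(M-6)}{M^2(M-3)(M-5)}.
\]
A prime $p\geq 5$, which divides one of $M$, $M-3$, $M-5$, divides none of
$M-2$, $M-4$, $M-6$.

Suppose that $M$ is even. One of the odd integers $M-3$, $M-5$ is prime to
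$3$, and so it divides $5$. This forces $M=10$. But then $M-3=7$ does not
divide the numerator. Hence $M$ is odd.

No prime $p\geq 5$ divides $M$, since $p^2$ does not divide $120$. Thus
$M=3^e$, with $e\geq 2$. Then $v_3(I)=(4+1+1)-(2e+1)$, and so $M=9$.

It remains to exclude $M=9$. In that case $I=940800$, $a_3=27/70$, and
$a_4=81/280$. Equation (\ref{eq-c4}) gives $c_4=c_2^2/7$. The equality
$w_3=a_3y^3$ reads
\[
31c_2^3-44c_2c_4+16c_6=27c_2^3,
\]
and so $c_6=c_2^3/7$. Finally, $\int_Xw_4=a_4I/24^4=105/128$. Substituting in
(\ref{eq-w}), we get
\[
381\cdot 940800-904\cdot 134400+208\cdot 19200+512\cdot 134400
-192\int_Xc_8=381024000.
\]
Thus $\int_Xc_8=-371200$. This number is prime to $3$, contradicting
Theorem \ref{thm-Salamon}.
\end{proof}

\begin{prop}\label{prop-five}
If $X$ is tight and $n=5$, then $b=24$.
\end{prop}

\begin{proof}
We have $M\geq 11$ and
\[
I=\frac{12^5\cdot 720\,(M-2)^2(M-4)(M-6)(M-8)}{M^3(M-5)(M-7)}.
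\]
No prime $p\geq 5$ divides $M$, since $p^3$ does not divide $720$. If $M$ were
odd, then $M=3^e$ with $e\geq 3$, and $v_3(I)=5+2+1-3e<0$. Hence $M$ is even.

A prime $p\geq 5$ dividing $M-5$ divides none of the factors $M-2j$ of the
numerator. It must then divide $720$, so that $p=5$. But $5$ does not divide
$M$. The odd integer $M-5$ is therefore a power of $3$.

It follows that $M-7$ is prime to $6$. A prime $p\geq 7$ dividing $M-7$ does
not divide the numerator. Hence $M-7=5^e$, with $e\geq 1$. If $e\geq 2$, then
$v_5(M-2)=1$ and $v_5(I)=3-e$. Thus $M$ is one of $12$, $32$, $132$. Among
these, $M-5$ is a power of $3$ only for $M=32$. We conclude that $b=M-8=24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Propositions \ref{prop-large}, \ref{prop-middle}, \ref{prop-four}, and
\ref{prop-five} show that $(n,b)=(5,24)$. Manifolds of type $OG10$ are tight
and have these invariants \cite{BS,GKLR}. The Chern numbers agree, by part
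\ref{item-determined} of Proposition \ref{prop-formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-invariant}]
$X$ is not tight, by Theorem \ref{thm-main}. The Chern classes are polynomials
in the classes $w_k$, so some $w_k$ lies outside $SH(X)$. The class
\[
w_k-\overline{w}_k=w_k-\frac{r^ku^k}{k!\,M_k}
\]
is then non-zero and orthogonal to $SH(X)$. Parallel transport preserves both
$w_k$ and $u$, and both are Hodge classes on every deformation of $X$.
\end{proof}

\begin{rem}
For $n=3$ formula (\ref{eq-I}) becomes
\[
I=\frac{2^9\,3^4\,(M-2)(M-4)}{M(M-3)}.
\]
Neither $M$ nor $M-3$ can then have a prime divisor larger than $3$. Two powers
of $2$ differ by $3$ only if they are $1$ and $4$, so $M$ is divisible by $3$.
The only pairs of consecutive positive integers without prime divisors larger
than $3$ are $(1,2)$, $(2,3)$, $(3,4)$, and $(8,9)$. Hence $b\in\{5,8,23\}$.
Our method does not exclude $b=5$, which is why Theorem \ref{thm-main} starts
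in dimension eight.
\end{rem}

\section{Projective spaces of Mukai type}\label{sec-rays}
We no longer assume that $X$ is tight. Let $j:\PP^k\hookrightarrow X$ be of
Mukai type, and let $\ell$ be the class of a line.

\begin{lem}\label{lem-restriction}
Let $s$ be an integer satisfying $1\leq s\leq k/2$. Assume that
$j^*w_i=j^*\overline{w}_i$, for $1\leq i\leq s$. Then $s\leq 2$ and
\[
(\ell,\ell)=-\frac{(k+1)M}{24r}.
\]
If $s=2$, then $M=5k+7$.
\end{lem}

\begin{proof}
The definition of Mukai type implies that
\[
j^*\sqrt{\td_X}=\left(\frac{h/2}{\sinh(h/2)}\right)^{k+1}.
\]
Set $z:=-h^2$. Then
\[
\log j^*\sqrt{\td_X}=
(k+1)\left(\frac{z}{24}+\frac{z^2}{2880}+\frac{z^3}{181440}+\cdots\right).
\]
On the other hand, (\ref{eq-a}) gives
\begin{eqnarray*}
\log\sum_i\overline{w}_i&=&
y+\left(a_2-\frac12\right)y^2+\left(a_3-a_2+\frac13\right)y^3+\cdots\\
&=&y+\frac{y^2}{M-2}+\frac{8\,y^3}{3(M-2)(M-4)}+\cdots.
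\end{eqnarray*}
By assumption, the pullback of the second series agrees with the first in
degrees up to $4s$. Furthermore, $z^s\neq 0$, since $2s\leq k$.

The terms of degree $4$ give $j^*y=(k+1)z/24$. Now $j^*x=(\int_\ell x)h$, for
$x\in H^2(X,\QQ)$. Hence $j^*u=(\ell,\ell)h^2$. The value of $(\ell,\ell)$
follows, since $y=ru/M$.

If $s\geq 2$, the terms of degree $8$ give
\[
\frac{(k+1)^2}{576(M-2)}=\frac{k+1}{2880},
\]
that is, $M-2=5(k+1)$. If $s\geq 3$, the terms of degree $12$ give in addition
\[
(M-2)(M-4)=35(k+1)^2.
\]
Then $M-4=7(k+1)>M-2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-flops}]
If $c_2,\dots,c_{2s}$ belong to $SH(X)$, then $w_i=\overline{w}_i$, for
$i\leq s$. The three parts follow from Lemma \ref{lem-restriction}, applied
with $s=1$, with $s=2$ when $k\geq 4$, and with $s=3$ when $k\geq 6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lagrangian}]
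Let $j:\PP^n\hookrightarrow X$ be an embedding with image $P$. A projective
space carries no non-zero holomorphic two-form, so $P$ is Lagrangian. Its
normal bundle is thus $\Omega^1_P$, and $j$ is of Mukai type.

A K\"ahler class restricts non-trivially to $P$. Hence there is a class
$x\in H^2(X,\QQ)$ with $j^*x=h$. Let $i$ satisfy $2i\leq n$. The class
$[P]x^{n-2i}$ belongs to $SH(X)$, and so
\[
\int_{\PP^n}j^*(w_i-\overline{w}_i)\,h^{n-2i}
=\int_X(w_i-\overline{w}_i)\,[P]\,x^{n-2i}=0.
\]
It follows that $j^*w_i=j^*\overline{w}_i$. Lemma \ref{lem-restriction} thus
applies with $k=n$ and $s=\lfloor n/2\rfloor\geq 2$. We conclude that
$n\leq 5$ and $M=5n+7$. Equivalently, $n\in\{4,5\}$ and $b=3n+9$.
\end{proof}

\end{document}
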